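\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\rm R}}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\title[Homotopy types of fibres]{An optimal bound on the number of homotopy types of fibres of a semi-algebraic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $s$ polynomials of degree at most $d$ in $m$ variables, whose coefficients are polynomials of degree at most $\delta$ in $n$ parameters. We prove that the parameters fall into at most
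\[
(4\delta)^n\binom{N+n}{n},\qquad N=600^{m+1}\binom{s+m}{m+1}d^m,
\]
classes, on each of which every set defined by a Boolean formula in these polynomials has constant homotopy type. For $\delta=d$ this replaces the bound $s^{2(m+1)n}(2^mnd)^{O(mn)}$ of Basu and Vorobjov by $O(d(1+s/m))^{(m+1)n}$, with a further saving of $n^n$ unless $n$ is very large. We give lower bounds which match up to a factor $2^{O(mn)}$ in a wide range of all five parameters.
\end{abstract}

\maketitle

\section{Introduction}

Let $\R$ be a real closed field and $S\subset\R^{m+n}$ a semi-algebraic set. For $y\in\R^n$ we write $S_y\subset \R^m$ for the fibre over $y$ of the projection of $S$ to the last $n$ coordinates. By Hardt's triviality theorem \cite{Hardt} the fibres have finitely many homeomorphism types, but its proof by cylindrical decomposition yields a doubly exponential bound on their number. For homotopy types Basu and Vorobjov obtained a singly exponential bound.

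\begin{theorem}[\cite{BV}]\label{the:BV}
Given $s$ polynomials of degree at most $d$ on $\R^{m+n}$, one can find a set $A\subset\R^n$ of at most $s^{2(m+1)n}(2^mnd)^{O(mn)}$ points with the following property. To each $y\in \R^n$ corresponds a point $z\in A$ such that $S_y$ and $S_z$ are semi-algebraically homotopy equivalent for all sets $S$ defined by Boolean formulae in these polynomials.
\end{theorem}

Later work addressed the dependence on $s$, and special classes of sets. Basu \cite{Basu} proved in the o-minimal setting the bound $O(s^{(m+3)n})$, and $O(s^{(m+1)n})$ for stable homotopy types, with unspecified constants depending on the remaining data. Gabrielov and Vorobjov \cite{GV} gave a compact approximation of a semi-algebraic set that uses $O(ms)$ perturbed polynomials in place of the $2s^2$ used in \cite{BV}. Quadratic inequalities and additive complexity were treated in \cite{BK} and \cite{BB}.

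In this paper we determine the dependence on all the parameters at once. We halve the exponent of $s$ in Theorem~\ref{the:BV}, find the exact exponent of $d$, and replace the factors $2^{O(m^2n)}$ and $n^{O(mn)}$ by factors which decrease with $m$ and $n$. The resulting bound has the shape of Warren's bound \cite{Warren} for the number of sign patterns, which is the analogous problem for $m=0$.

The proof in \cite{BV} perturbs the polynomials into general position and applies Thom's isotopy lemma. We leave the polynomials unperturbed. We attach to each fibre the degrees of certain complex polynomial maps, show that the homotopy type cannot change while these degrees stay constant, and count the connected components of their level sets.

Several ingredients have precedents. The degrees in question are maximum likelihood degrees \cite{CHKS,Huh}, and their level sets are closely related to the Euler stratifications of Telen and Wiesmann \cite{TW}. Passing from a constant numerical invariant to a bound on the derivative in the parameter is modelled on the results of L\^e--Saito \cite{LS} and Teissier \cite{Teissier} for isolated singularities with constant Milnor number. For a single fibre, the fact that critical points can escape only over rational hyperplanes (see Lemma~\ref{lem:proper}) is known; see \cite{SV} and the references there. The use of Skoda's division theorem for degree bounds follows Brownawell \cite{Brownawell}.

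Section~\ref{sec:results} contains the statements. The upper bound is proved in Section~\ref{sec:proof}, and the lower bounds in Section~\ref{sec:lower}.

\section{Semi-algebraic families}\label{sec:results}

Throughout, $m,n,s,d,\delta$ are positive integers, and
\[
L:=\binom{s+m}{m+1}.
\]
In this section and in Section~\ref{sec:lower}, $c$ and $C$ denote positive absolute constants which may change from line to line.

A list $\PP=(P_1,\dots,P_s)$ of polynomials in $\R[X_1,\dots,X_m,Y_1,\dots,Y_n]$ has \emph{format} $(m,n,s,d,\delta)$ if each $P_i$ has degree at most $d$ in $X$ and at most $\delta$ in $Y$. A \emph{$\PP$-semi-algebraic set} is a subset of $\R^{m+n}$ defined by a Boolean formula in the signs of the $P_i$.

\begin{definition}
Points $y,z\in\R^n$ are \emph{equivalent} if for each $\PP$-semi-algebraic set $S$ there is a semi-algebraic homotopy equivalence $S_y\to S_z$. They are \emph{coherently equivalent} if these maps can be chosen to commute, up to semi-algebraic homotopy, with all inclusions $S\subset S'$ of $\PP$-semi-algebraic sets.
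\end{definition}

\subsection{Main results}

\begin{theorem}\label{the:main}
Let $\PP$ have format $(m,n,s,d,\delta)$, and put $N=600^{m+1}Ld^m$. There is a set $A\subset \R^n$ with
\[
\#A\le (4\delta)^n\binom{N+n}{n}
\]
such that each point of $\R^n$ is coherently equivalent to a point of $A$. In particular, this number bounds the number of homotopy types of fibres of any $\PP$-semi-algebraic set.
\end{theorem}

\begin{remark}
The bound is at most $(4e\delta(1+N/n))^n$. In the setting of Theorem~\ref{the:BV}, where $\delta=d$, it follows that
\[
\#A\le \bigl(Cd(1+s/m)\bigr)^{(m+1)n}.
\]
Let $n_0:=s\binom{m+d}{m}$ be the number of coefficients of $s$ polynomials of degree $d$ in $m$ variables. Since $n_0\le N$, we also have
\begin{equation}\label{eq:upper}
\#A\le\left(\frac{C^m\,\delta\, d^m L}{n}\right)^{n}\qquad\text{for } n\le n_0 .
\end{equation}
Beyond $n=n_0$ the maximal number of classes no longer grows, because the coefficients themselves can serve as parameters.
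\end{remark}

The next theorem shows that only the constant in (\ref{eq:upper}) can be improved. We state the lower bounds for $\R=\Real$.

\begin{theorem}\label{the:lower}
Let $s\ge16$ and $\kappa=\lceil\log_2 2\delta\rceil$. Put $D=d$ if $s\ge32m$, and $D=\lfloor d/16\rfloor$ otherwise. Suppose that
\[
10\kappa n\le s(B-1),\qquad\text{where}\quad B=\min\left\{\binom{m+D}{m},\ 2^{\lfloor s/4\rfloor}\right\}.
\]
Then some list of format $(m,n,s,d,\delta)$ has at least $(c^m\delta d^mL/n)^n$ equivalence classes. If $s\ge32m$, the same lower bound holds for the number of coherent equivalence classes whenever $n\le n_0/(20\kappa)$.
\end{theorem}

For a single set $S$ the dependence on $s,d,\delta$ and $m$ is still optimal.

\begin{theorem}\label{the:single}
Let $m,d\ge2$, $\delta\le d$ and $s\ge16n$. There are a list $\PP$ of format $(m,n,s,d,\delta)$ and a $\PP$-semi-algebraic set whose fibres have at least $(c^m\delta d^mL/n^4)^n$ homotopy types.
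\end{theorem}

The hypothesis $m\geq 2$ is needed, since a subset of the line is determined up to homotopy by its number of components. Lower bounds for lists of total degree $d$ follow by applying the two theorems with both degrees equal to $\lfloor d/2\rfloor$.

Taking the coefficients as parameters, we may speak of equivalent and coherently equivalent lists of polynomials in $X$. For the number of equivalence classes of such lists, \cite[Section~2]{BV} gives the bound $n_0^{O(mn_0)}$.

\begin{corollary}\label{cor:lists}
Put $q=(s+m)d/(m+d)$. The lists of $s$ polynomials of degree at most $d$ in $m$ variables form at most $(Cq)^{mn_0}$ coherent equivalence classes. If $s\ge Cm$, they form at least $q^{c\,mn_0}$ coherent equivalence classes. If also $2^{\lfloor s/4\rfloor}\ge\binom{m+d}{m}$, they form at least $q^{c\,mn_0}$ equivalence classes.
\end{corollary}

\begin{proof}
The inequalities $(k/m)^m\le\binom km\le(ek/m)^m$ give $(q/2e)^m\le d^mL/n_0\le(eq)^m$. The upper bound is (\ref{eq:upper}) with $n=n_0$ and $\delta=1$. For the lower bounds apply Theorem~\ref{the:lower} with $\delta=1$ and $n=\lfloor n_0/20\rfloor$, and note that $q\ge s/2m$ exceeds any prescribed constant when $s\ge Cm$.
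\end{proof}

\begin{example}
For $d=1$ the corollary gives $(s/m)^{\Theta(m^2s)}$ classes when $s\geq Cm$, in agreement with the counts of point configurations in \cite{Alon,GP}. For fixed $m$ and $s$ it gives at most $2^{O(d^m)}$ classes, with no restriction on singularities, where \cite{BV} gives $2^{O(d^m\log d)}$.
\end{example}

We do not prove that (\ref{eq:upper}) is sharp outside the ranges of Theorem~\ref{the:lower}, and for a single set our two bounds differ by a factor $n^{3n}$. The method uses complex algebraic geometry and does not cover the Pfaffian results of \cite{BV}. Homeomorphism types are considered only in Remark~\ref{rem:open}.

\section{Proof of Theorem~\ref{the:main}}\label{sec:proof}

We take $\R=\Real$ until the last step. Constants in this section may depend on $\PP$ and on the arc under consideration.

\subsection{Main ideas}

Let $f_i(x,t)$ be the restriction of $P_i$ to a path in the parameter space. Suppose that at each point there is a velocity, of at most linear size in $x$, along which $|\dot f_i|\le C|f_i|$ for all $i$. Such a field need not be continuous, but its smooth approximations preserve signs in the limit, and this suffices to keep all homotopy types constant.

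By Helly's theorem, the existence of the velocity can be tested on $m+1$ polynomials at a time. For each such subfamily it follows from the constancy of the degree of a polynomial map $G:\C^p\to\C^p$, where $p\le2m+2$.

This degree can change only when a solution of $G=a$ escapes to infinity. Escape is excluded by polynomial identities which express a high power of each coordinate through lower terms modulo $G-a$. The identities are \emph{linear} in their $N$ unknown coefficients. The parameters and these coefficients together form a real algebraic set, and a bihomogeneous B\'ezout bound counts its components.

\subsection{Notations}

Let $\mathcal I$ be the family of non-empty subsets of $\{1,\dots,s\}$ with at most $m+1$ elements. Each is the support of a multiset of size $m+1$, so $\#\mathcal I\le L$. For $I\in\mathcal I$ put $p=m+1+\#I$, and write points of $\C^p$ as $w=(x,u)=(x_1,\dots,x_m,u_0,(u_i)_{i\in I})$. Define
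\[
F_I(w,y)=u_0(1+x_1+\dots+x_m)+\sum_{i\in I}u_iP_i(x,y),\qquad
G_{I,y}(w)=\Bigl(w_l\frac{\partial F_I}{\partial w_l}\Bigr)_{1\le l\le p}.
\]
The map $G_{I,y}:\C^p\to\C^p$ is linear in $u$, and $F_I$ is the sum of its components corresponding to $u$. At points where $u_i=0$ for all $i\in I$, its Jacobian determinant is $u_0^m\prod_{i\in I}P_i(x,y)$. So it is dominant unless one of the polynomials $P_i(X,y)$, $i\in I$, is zero, and in that case it is clearly not dominant.

Let $\mu_I(y)$ be the number of preimages under $G_{I,y}$ of a generic point of $\C^p$. This is a constructible function on $\C^n$, so $\mu=(\mu_I)_{I\in\mathcal I}$ restricts to a semi-algebraic map on $\Real^n$ with finitely many values. We call the connected components of its level sets in $\Real^n$ the \emph{pieces}. Our aim is to prove the following two statements.

\begin{theorem}\label{the:trivial}
Any two points of the same piece are coherently equivalent.
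\end{theorem}

\begin{theorem}\label{the:count}
There are at most $(4\delta)^n\binom{N+n}{n}$ pieces.
\end{theorem}

We call $a\in\Real^p$ \emph{irrational} if its coordinates are linearly independent over $\Q$. Almost every point of $\Real^p$ is irrational. We write $\|\cdot\|$ for the $\ell_1$-norm and $\langle\nu,b\rangle=\sum\nu_lb_l$.

A \emph{Nash arc} is a germ at $t=0$ whose coordinates are convergent real power series, algebraic over $\Real(t)$. It extends to a small complex disc. If $\gamma$ is a continuous semi-algebraic path, then each one-sided germ $\gamma(t_0\pm t^k)$ is a Nash arc for a suitable integer $k\geq 1$. Connected semi-algebraic sets are semi-algebraically path connected. Hence an equivalence class is constant on such a set as soon as it is constant on every Nash arc in it, for small $t\ge0$. For these facts, and for curve selection and triangulation, see \cite{BCR}.

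\subsection{The map $G$ along an arc}

Fix $I\in\mathcal I$ and a Nash arc $y(t)$ in $\Real^n$. For $t$ in a small complex disc put
\[
F(w,t)=F_I(w,y(t)),\quad G(w,t)=G_{I,y(t)}(w),\quad \omega=\partial F/\partial t,\quad \widehat G(w,t)=(G(w,t),t).
\]
All these maps are semi-algebraic. By a \emph{curve} we mean a pair $(w(\tau),t(\tau))$, $0<\tau\ll 1$, where $w$ is given by convergent complex Laurent series and $t$ by a convergent power series. By the curve selection lemma, limits (finite or infinite) of semi-algebraic quantities which are attained along a sequence in a semi-algebraic set are also attained along a curve in that set.

\begin{lemma}\label{lem:residue}
Suppose that $G\to b\in\C^p$ along a curve as $\tau\to 0$. Let $\nu_l=\ord w_l(\tau)$, with $\nu_l=0$ if $w_l(\tau)\equiv0$. Then $\tau\, t'(\tau)\,\omega\to-\langle\nu,b\rangle$.
\end{lemma}

\begin{proof}
Along the curve $F$ is a bounded Laurent series, being a sum of components of $G$. Hence $\tau\, dF/d\tau\to0$. On the other hand
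\[
\tau\frac{dF}{d\tau}=\sum_{w_l\not\equiv0}G_l\,\frac{\tau w_l'}{w_l}+\tau\, t'\,\omega,
\]
and the sum tends to $\langle\nu,b\rangle$.
\end{proof}

We say that $\widehat G$ is \emph{proper over} a point if some neighbourhood of that point has bounded preimage.

\begin{lemma}\label{lem:proper}
Let $a$ be irrational. Suppose that $(t-t_1)\omega\to0$ along every sequence with $\widehat G\to(a,t_1)$. Then $\widehat G$ is proper over $(a,t_1)$, and $\mu_I(y(t))$ is constant for $t$ near $t_1$.

Moreover, for every $y\in\C^n$ the map $G_{I,y}$ is proper over $a$, and $G_{I,y}^{-1}(a)$ consists of $\mu_I(y)$ points counted with multiplicity.
\end{lemma}

\begin{proof}
If $\widehat G$ is not proper over $(a,t_1)$, there is a curve with $\widehat G\to(a,t_1)$ and $\|w\|\to\infty$. On it $\tau t'=O(|t-t_1|)$, so Lemma~\ref{lem:residue} gives $\langle\nu,a\rangle=0$. Thus $\nu=0$ and $w$ is bounded, a contradiction.

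Over a small ball about $(a,t_1)$ the holomorphic map $\widehat G$ is therefore proper. Its fibres are compact analytic subsets of $\C^p$, hence finite, and they all have the same number of points counted with multiplicity. Taking the fibre over $(b,t)$ with $b$ generic, we see that this number is $\mu_I(y(t))$.

The last assertion is the same argument for a constant $y(t)$, where $\omega=0$.
\end{proof}

\begin{proposition}\label{prop:arc}
Let $a$ be irrational, and suppose that the solutions $w$ of $G(w,t)=a$ are uniformly bounded for small complex $t$. Then $\mu_I(y(t))$ is constant near $t=0$. If none of the functions $P_i(X,y(t))$, $i\in I$, is identically zero in $(X,t)$, then there are $C,\theta>0$ such that
\begin{equation}\label{eq:key}
|t\,\omega(w,t)|\le C\,t^{\theta}\,\|G(w,t)\|\qquad\text{for all $w\in\C^p$ and all small $t>0$.}
\end{equation}
\end{proposition}

\begin{proof}
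If one of these functions is identically zero, then $\mu_I(y(t))=0$ for all $t$. Assume that none is. By Lemma~\ref{lem:residue}, along a curve with $t\to0$, $t\not\equiv0$ and $G\to b$ we have
\begin{equation}\label{eq:limit}
t\omega\to\langle\nu,b\rangle\quad\text{for some }\nu\in\Q^p.
\end{equation}

\emph{Step 1.} By (\ref{eq:limit}) and curve selection, $t\omega$ is bounded on $\{\|G\|\le1,\ |t|<t_0\}$ for some $t_0>0$. Both $\omega$ and $G$ are linear in $u$, so $|t\omega|\le C\|G\|$ for $|t|<t_0$. Lemma~\ref{lem:proper} now shows that $\widehat G$ is proper over $(a,t_1)$ whenever $0<|t_1|<t_0$.

\emph{Step 2.} Let $V\subset\C^p\times\C\times\{|t|<t_0\}$, with coordinates $(b,T,t)$, be the closure of the image of $(G,t\omega,t)$. The disc is a coordinate patch of a smooth irreducible algebraic curve on which $t$ and $y(t)$ are regular. The Euclidean closure of a constructible set is its Zariski closure. So $V$ is the part over this patch of an irreducible variety, whose dimension is $p+1$ because $\widehat G$ is dominant.

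The algebraic set $V_0=V\cap\{t=0\}$ is therefore empty or of pure dimension $p$. Each of its points is a limit of image points with $t\ne0$, so by (\ref{eq:limit}) it lies on one of the countably many hyperplanes $T=\langle\nu,b\rangle$, $\nu\in\Q^p$. Hence $V_0$ is a finite union of such hyperplanes.

Take one of them. The point $(a,\langle\nu,a\rangle,0)$ lies on an irreducible component of $V\cap\{b=a\}$ of dimension at least $1$. Since $V_0\cap\{b=a\}$ is finite, this point is a limit of points $(a,T_k,t_k)\in V$ with $t_k\neq0$. By the properness in Step~1, $T_k=t_k\omega(w^k,t_k)$ for some $w^k$ with $G(w^k,t_k)=a$. The $w^k$ are bounded by hypothesis, so $T_k\to0$. Thus $\langle\nu,a\rangle=0$ and $\nu=0$. We conclude that $V_0\subset\{T=0\}$.

\emph{Step 3.} By Steps 1 and 2, the function $\sup\{|t\omega(w,t)| : \|G(w,t)\|\le1\}$ tends to $0$ as $t\to0$ in $\C$. It is semi-algebraic, hence $O(t^\theta)$ for some $\theta>0$ as $t\to0^+$. Linearity in $u$ gives (\ref{eq:key}). It also shows that Lemma~\ref{lem:proper} applies with $t_1=0$, so that $\mu_I(y(t))$ is constant.
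\end{proof}

\subsection{Homotopy triviality over a piece}

\begin{lemma}\label{lem:field}
Let $y(t)$ be a Nash arc with $\mu(y(t))$ constant for small $t\ge0$. There are an integer $k\ge1$ and $C,t_1>0$ such that the functions $f_i(x,t)=P_i(x,y(t^k))$ have the following property. For each $(x,t)\in\Real^m\times[0,t_1]$ there is $\alpha\in[-C,C]^m$ with
\begin{equation}\label{eq:field}
\Bigl|\frac{\partial f_i}{\partial t}+\sum_{j=1}^m\alpha_jx_j\frac{\partial f_i}{\partial x_j}\Bigr|\le C|f_i|,\qquad 1\le i\le s.
\end{equation}
\end{lemma}

\begin{proof}
Indices $i$ with $P_i(X,y(t))\equiv0$ impose no condition, and we discard them. Let $I\in\mathcal I$ consist of remaining indices, and choose an irrational regular value $a$ of $G_{I,y(0)}$. By Lemma~\ref{lem:proper} it has $\mu_I(y(0))$ preimages. They are simple, so they persist and stay bounded for small complex $t$. The constructible function $\mu_I(y(t))$ equals $\mu_I(y(0))$ for small $t>0$, hence for all small complex $t$. By Lemma~\ref{lem:proper} again there are no other preimages, and Proposition~\ref{prop:arc} applies.

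Substitute $t^k$ for $t$, where $k\theta\ge1$ for every $I$. Then (\ref{eq:key}) becomes $|\omega|\le C\|G\|$, and this holds at $t=0$ too by continuity. Setting $u_0=0$, we get for all real $x$ and $u$
\[
\Bigl|\sum_{i\in I}u_i\frac{\partial f_i}{\partial t}\Bigr|\le
C\sum_{j=1}^m\Bigl|\sum_{i\in I}u_ix_j\frac{\partial f_i}{\partial x_j}\Bigr|+C\sum_{i\in I}|u_if_i| .
\]
Fix $(x,t)$. By the Hahn--Banach theorem there are $\alpha_j,\beta_i\in[-C,C]$ with
\[
\frac{\partial f_i}{\partial t}=-\sum_j\alpha_jx_j\frac{\partial f_i}{\partial x_j}+\beta_if_i\qquad (i\in I).
\]
So any $m+1$ or fewer of the convex subsets of $[-C,C]^m$ defined by the inequalities (\ref{eq:field}) have a common point. Helly's theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem:flow}
In the situation of Lemma~\ref{lem:field}, let $E\subset\Real^m\times[0,t_1]$ be defined by a Boolean formula in the signs of the $f_i$. Then the inclusions of the fibres $E_0$ and $E_{t_1}$ in $E$ are homotopy equivalences.
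\end{lemma}

\begin{proof}
By symmetry it suffices to treat $E_0$. Identify $\Real^m$ semi-algebraically with an open ball, and triangulate the product of the closed ball with $[0,t_1]$ compatibly with $E$ and with the slice $t=0$. In the barycentric subdivision let $K$ be the full subcomplex spanned by the vertices lying in $E$, and let $U$ be the union of their open stars. Then $K\subset E\subset U$ and $U$ is open. The linear deformation retraction of $U$ onto $K$ preserves $E$ and the slice $t=0$. So the inclusion $(E,E_0)\subset(U,U_0)$ is a homotopy equivalence of pairs, where $U_0=U\cap\{t=0\}$, and all four spaces have the homotopy type of finite complexes.

Let $\eps>0$. A vector $\alpha$ satisfying (\ref{eq:field}) at a point satisfies it nearby with $C|f_i|+\eps$ on the right. These conditions are convex in $\alpha$. A partition of unity therefore gives a smooth map $\alpha^\eps:\Real^m\times[0,t_1]\to[-C,C]^m$ which satisfies them everywhere. The trajectories of $\dot x_j=\alpha_j^\eps(x,t)x_j$ exist on all of $[0,t_1]$, and along them $|\dot f_i|\le C|f_i|+\eps$.

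We claim that, for a compact set $\Delta\subset E$ and small $\eps$, all trajectories through $\Delta$ stay in $U$. Otherwise take $\eps\to0$ and trajectories through $\Delta$ which leave $U$. They are uniformly bounded and uniformly Lipschitz. So a subsequence converges uniformly to a path $(x(t),t)$ which meets both $\Delta$ and the complement of $U$. Each function $\varphi(t)=f_i(x(t),t)$ satisfies $|\varphi(t'')-\varphi(t')|\le C\int_{t'}^{t''}|\varphi|$ for $t'<t''$. By Gronwall's inequality it vanishes identically or nowhere. So the path lies in $E\subset U$, a contradiction.

Now let $h:(D^k,\partial D^k)\to(E,E_0)$ be continuous, $k\ge0$, and apply the claim to its image. Moving each point along its trajectory to time $0$ deforms $h$, inside $U$ and relative to $\partial D^k$, to a map into $U_0$. Thus $h$ is trivial in $\pi_k(U,U_0)$, and hence in $\pi_k(E,E_0)$. Whitehead's theorem finishes the proof.
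\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:trivial}]
It suffices to consider a Nash arc in a piece. Lemma~\ref{lem:flow} holds for all sufficiently small $t_1$. For each $\PP$-semi-algebraic set $S$ it gives homotopy equivalences $S_{y(0)}\hookrightarrow E\hookleftarrow S_{y(t_1^k)}$, which commute with the inclusions $S\subset S'$. Inverting the second one gives a coherent family. Finally, continuous maps between semi-algebraic sets are homotopic to semi-algebraic ones, and homotopic semi-algebraic maps are semi-algebraically homotopic \cite[Chapter~III]{DK}.
\end{proof}

\begin{remark}\label{rem:open}
Suppose that $S$ is a union of sets defined by conjunctions of strict inequalities $\pm P_i>0$. Then its fibres over a piece are even diffeomorphic. Indeed, $E=\{\eta>0\}$, where $\eta$ is a maximum of minima of functions $\pm f_i$. Construct the vector field on $E$ only, with $\eta$ in place of $\eps$. Along a trajectory $|\dot\eta|\le(C+1)\eta$ almost everywhere, so the trajectory stays in a compact subset of $E$. The flow is the required diffeomorphism.
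\end{remark}

\subsection{Identities which bound the solutions}

Fix $I\in\mathcal I$. Give each $x_j$ the weight $1$ and each $u_i$ the weight $d$. In this subsection the degree of a polynomial in $w$ is its weighted degree, so the components of $G_{I,y}$ have degree at most $2d$. Put
\[
\rho(w)=\max\{1,|x_j|,|u_i|^{1/d}\},\qquad Q=2dp,
\]
and let $M_l$ be the power of $w_l$ of degree $Q$.

\begin{definition}
Let $a\in\Real^p$, $y\in\Real^n$ and $g=G_{I,y}-a$. A \emph{certificate} for $(I,y,a)$ consists of $p^2$ real polynomials $q_{lj}(w)$ of degree at most $4dp$ such that
\begin{equation}\label{eq:cert}
r_l:=M_l-\sum_{j=1}^pq_{lj}g_j\quad\text{has degree less than $Q$},\qquad 1\le l\le p.
\end{equation}
\end{definition}

If $g(w)=0$ and $\rho(w)>1$, then for a suitable $l$ we have $\rho(w)^Q=|M_l(w)|=|r_l(w)|$. Hence the complex zeros of $g$ satisfy
\begin{equation}\label{eq:bounded}
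\rho(w)\le\max\{1,\|r_1\|,\dots,\|r_p\|\},
\end{equation}
where $\|r_l\|$ is the $\ell_1$-norm of the vector of coefficients.

To construct certificates we use the following case of Skoda's division theorem. Here $|\cdot|$ is the Euclidean norm.

\begin{proposition}[\cite{Skoda}, Th\'eor\`eme~1]\label{prop:skoda}
Let $g_1,\dots,g_p$ and $h$ be entire functions on $\C^p$, with $p\ge2$ and $g\not\equiv0$. Let $\psi$ be plurisubharmonic and $\lambda>p-1$. If $\int|h|^2|g|^{-2\lambda-2}e^{-\psi}<\infty$, then $h=\sum q_jg_j$ for some entire functions $q_j$ with $\int|q_j|^2|g|^{-2\lambda}e^{-\psi}<\infty$.
\end{proposition}

\begin{lemma}\label{lem:cert}
If $a$ is an irrational regular value of $G_{I,y}$, then $(I,y,a)$ has a certificate.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:proper}, $g$ has finitely many zeros, all simple, and $|g|$ is bounded away from $0$ outside a compact set.

For a zero $\zeta$, write $g_j=\sum_lg_{jl}(w)(w_l-\zeta_l)$ with $\deg g_{jl}<2d$. The polynomial $\det(g_{jl})$ has degree less than $Q$. It vanishes at the other zeros of $g$, and at $\zeta$ it equals the Jacobian determinant, which is not zero. By interpolation there is therefore a polynomial $r_l$ of degree less than $Q$ such that $h=M_l-r_l$ vanishes at all zeros of $g$.

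Let $W$ be the sum of the weights of the variables. For $R\ge1$ the volume of $\{\rho\le R\}$ is proportional to $R^{2W}$. Apply Proposition~\ref{prop:skoda} with
\[
\lambda=p-\tfrac12,\qquad \psi=2(Q+W+1)\log\rho .
\]
Near a zero $\zeta$ the integrand is $O(|w-\zeta|^{1-2p})$, and at infinity it is $O(\rho^{-2W-2})$. So the integral converges. Since $|g|=O(\rho^{2d})$, we obtain $h=\sum_jq_{lj}g_j$ with
\[
\int|q_{lj}|^2\rho^{-2\Theta}<\infty,\qquad \Theta=Q+W+1+d(2p-1).
\]
Distinct monomials are orthogonal on every set $\{\rho\le R\}$ with respect to this weight. By scaling, a monomial of degree $k$ is square integrable only if $k+W<\Theta$. Hence $q_{lj}$ is a polynomial of degree at most $Q+d(2p-1)<4dp$. As $g$ and $M_l$ are real, we may replace all coefficients by their real parts.
\end{proof}

\begin{lemma}\label{lem:bezout}
Let $Z\subset\Real^n\times\Real^N$ be defined by finitely many equations of degree at most $\delta$ in $y\in \Real^n$ and at most $1$ in $z\in\Real^N$. Then $Z$ has at most $(4\delta)^n\binom{N+n}{n}$ connected components.
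\end{lemma}

\begin{proof}
Let $H$ be the sum of the squares of the defining polynomials, and let $\Phi_\lambda=\lambda H+|y|^2+|z|^2$. Choose a point in each component of $Z$, and $R$ larger than their norms. As $\lambda\to\infty$, the compact sets $\{\Phi_\lambda\le R^2\}$ decrease to the intersection of $Z$ with the closed ball of radius $R$. So for large $\lambda$ the chosen points lie in distinct components of the bounded open set $\{\Phi_\lambda<R^2\}$.

Add to $\Phi_\lambda$ a small generic linear form. The new function has a non-degenerate local minimum in each of these components. Its critical points are defined by $N$ equations of bidegree at most $(2\delta,1)$ in $(y,z)$ and $n$ equations of bidegree at most $(2\delta,2)$. By the multihomogeneous B\'ezout theorem \cite{MS}, the number of isolated complex solutions is at most the coefficient of $\xi^n\eta^N$ in $(2\delta\xi+\eta)^N(2\delta\xi+2\eta)^n$. This is at most $2^n(2\delta)^n\binom{N+n}{n}$.
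\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{the:count}]
There are finitely many pieces. Choose a point in each. For each $I\in\mathcal I$ choose an irrational $a_I$ which is a regular value of $G_{I,y}$ for all the chosen points $y$. Let $Z$ be the set of pairs $(y,z)$, where $y\in\Real^n$ and $z$ lists the coefficients of a certificate for each triple $(I,y,a_I)$, $I\in\mathcal I$. The conditions (\ref{eq:cert}) are equations of degree at most $\delta$ in $y$ and at most $1$ in $z$.

Dividing the exponents of $x_1,\dots,x_m$ by $d$ with remainder, we see that there are at most $d^m\binom{5p}{p}$ monomials of weighted degree at most $4dp$. As $p\le2m+2$, we have $\binom{5p}{p}\le(5^5/4^4)^p\le150^{m+1}$ and $p^2\le4^{m+1}$. So $z$ has at most $N$ coordinates, and Lemma~\ref{lem:bezout} bounds the number of components of $Z$.

Consider a Nash arc $(y(t),z(t))$ in $Z$. The equations (\ref{eq:cert}) persist for small complex $t$, and the coefficients of the $r_l$ stay bounded. By (\ref{eq:bounded}), the hypothesis of Proposition~\ref{prop:arc} holds for every $I$. Hence $\mu$ is constant on each component of $Z$, and each component projects into a single piece. By Lemma~\ref{lem:cert} every chosen point lies in the projection of $Z$. So there are no more pieces than components of $Z$.
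\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
For $\R=\Real$ take one point in each piece, and apply Theorems~\ref{the:trivial} and~\ref{the:count}.

For general $\R$, apply Hardt's theorem over the field $\Real_{\rm alg}$ of real algebraic numbers to the family of all lists of $s$ polynomials of degree at most $d$ in $X$. This gives a finite semi-algebraic partition of the space of coefficients, over each part of which the family is trivial compatibly with all sign conditions. The trivializations extend to every real closed field.

Pick an algebraic point in each part, and merge two parts if their points are coherently equivalent over $\Real$. Such an equivalence consists of finitely many semi-algebraic maps and homotopies. By the Tarski--Seidenberg principle it exists over $\Real_{\rm alg}$, and hence over $\R$. So any two lists in one merged part are coherently equivalent over $\R$.

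Consider the statement that, for every $\PP$ of the given format, the lists $\PP(X,y)$ meet at most $(4\delta)^n\binom{N+n}{n}$ merged parts. It is a first order sentence over $\Real_{\rm alg}$ which holds in $\Real$. Therefore it holds in $\R$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both constructions count the points of a grid on one side of a moving hypersurface. Let $s\ge 16$. Put $g=d\lfloor s/4m\rfloor$ if $s\ge32m$, and $g=\lfloor d/2\rfloor$ otherwise; in the second case we assume $d\ge2$.

Any grid $A_1\times\dots\times A_m$ with $\#A_j\le g$ can be defined by a formula in at most $s/4$ polynomials of degree at most $d$. In the first case use $\lfloor s/4m\rfloor$ univariate polynomials for each coordinate. In the second use $\sum_j\prod_{a\in A_j}(X_j-a)^2$. In both cases $g\ge d(1+s/m)/99$. Since $L\le se^m(1+s/m)^m$, it follows that
\begin{equation}\label{eq:grid}
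sg^m\ge c^md^mL .
\end{equation}
Lists with fewer than $s$ members are padded with constants.

\subsection{Proof of Theorem~\ref{the:lower}}

Put $s'=\lfloor s/4\rfloor\ge s/5$ and $b=\lceil2\kappa n/s'\rceil$. By hypothesis $1\le b\le B-1$, so $D\geq 1$. Let $r$ be the least integer with $\binom{m+r}{m}>b$. Then
\[
1\le r\le D,\qquad \binom{m+r}{m}\le(m+1)b,\qquad g\ge8D\ge4(r+1).
\]

\emph{The grid.} Put $\xi=r/(m+r)$ and $g_i=1+\lceil\frac12g(1-\xi)\xi^i\rceil$ for $0\le i\le r$. Then $g_i\ge2$ and $\sum g_i\le g/2+2(r+1)\le g$. For a small $\tau>0$, to be chosen last, let
\[
A_j=\{i+\tau hg^{j-1} : 0\le i\le r,\ 0\le h<g_i\},\qquad \Gamma=A_1\times\dots\times A_m,
\]
where $i$ and $h$ are integers. Let $\mathcal T$ be the set of $\beta\in{\mathbb Z}_{\ge0}^m$ with $\sum\beta_j\le r$. For $\beta\in\mathcal T$ let $\Gamma_\beta$ be the cluster of points of $\Gamma$ near $\beta$. It has $\prod_jg_{\beta_j}$ points, so the smallest size $K$ of these clusters satisfies $K\ge2$ and
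\begin{equation}\label{eq:cluster}
K\ge(g/2)^m(1-\xi)^m\xi^r\ge\frac{(g/2e)^m}{\binom{m+r}{m}}\ge\frac{(g/2e)^m}{(m+1)b}.
\end{equation}

\emph{The polynomials.} Polynomials of degree at most $r$ interpolate uniquely on $\mathcal T$. Let $\Lambda_\beta$, $\beta\in\mathcal T$, be the Lagrange basis, so that $\Lambda_0=\prod_{i=1}^r(1-(X_1+\dots+X_m)/i)$. Fix a set $\mathcal B\subset\mathcal T\setminus\{0\}$ of $b$ points. The list $\PP$ consists of
\begin{enumerate}
\item the polynomials defining $\Gamma$, and $X_1+\dots+X_m-r-\frac12$;
\item $s'$ polynomials in $X$ of degree at most $r$, with values $\pm1$ on $\mathcal T$, which give each point of $\mathcal B$ a sign vector taken at no other point of $\mathcal T$ (this is possible since $b<2^{s'}$);
\item the polynomials
\[
R_i=\tau^{-1}\Lambda_0(X)-\sum_{\beta\in\mathcal B}\Lambda_\beta(X)\,\theta_{i\beta}(Y),\qquad 1\le i\le s',
\]
where the $\theta_{i\beta}$, of degree at most $\delta$, are chosen below.
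\end{enumerate}
These are at most $s$ polynomials. For small $\tau$ each $\Gamma_\beta$, $\beta\in\mathcal B$, is defined by a formula in the polynomials (1) and (2). So equivalent parameters give the same value to each of the numbers
\[
\nu_{i\beta}(y)=\#\{x\in\Gamma_\beta : R_i(x,y)<0\}.
\]
We call $(i,\beta)$ a \emph{counter} and $\nu_{i\beta}(y)$ its \emph{reading}.

As $\tau\to0$, the values of $\tau^{-1}\Lambda_0$ on $\Gamma_\beta$ tend to the numbers $c_\beta\sum_jh_jg^{j-1}$, where $0\le h_j<g_{\beta_j}$ and $c_\beta\ne0$. These numbers are distinct. Let $V_\beta$ be the set which they form. If $\theta_{i\beta}(y)\notin V_\beta$ and $\tau$ is small, the reading is the number of elements of $V_\beta$ below $\theta_{i\beta}(y)$. Let $J$ be a compact interval containing all the $V_\beta$ in its interior.

\emph{The parameters.} Allot to each variable $Y_j$ its own $\lfloor s'b/n\rfloor\ge2\kappa$ counters, and give any remaining counter a constant $\theta_{i\beta}\notin J$. For $\kappa$ of the counters of $Y_j$ choose polynomials in $Y_j$ of degree less than $\delta$, as follows. At each $l\in\{1,\dots,\delta\}$ their values lie to the left or to the right of $J$ according to the binary digits of $l$. For the other $\ell\ge s'b/4n$ counters of $Y_j$ take
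\[
M\prod_{l=1}^{\delta}(Y_j-l-k\eps),\qquad 1\le k\le\ell,
\]
where first $\eps>0$ is chosen small and then $M$ large.

Let $Y_j$ cross a small neighbourhood of $l+k\eps$. The first $\kappa$ counters record $l$. The polynomial with index $k$ sweeps across $J$, so its counter takes each of the readings $1,\dots,K-1$. The polynomials with other indices stay outside $J$, so their counters read $0$ or at least $K$. Thus the counters of $Y_j$ take at least $\delta\ell(K-1)$ different vectors of readings, independently for each $j$.

We obtain $(\delta\ell(K-1))^n$ points $y$, and we choose $\tau$ small enough for all of them. They are pairwise inequivalent. By (\ref{eq:cluster}) and (\ref{eq:grid}),
\[
\ell(K-1)\ge\frac{s'(g/2e)^m}{8n(m+1)}\ge\frac{c^md^mL}{n},
\]
which proves the first assertion.

\emph{Coherent equivalence.} Let $s\ge32m$ and $n\le n_0/(20\kappa)$. Then $b<\binom{m+d}{m}$, so $r\le d$ as before. The inequality $b<2^{s'}$ was used only in (2). Replace the polynomials (2) by the $2m\le s'$ polynomials
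\[
X_j-\tfrac12,\qquad W_j=\prod_{i=0}^{r-1}(X_j-i-\tfrac12),\qquad 1\le j\le m.
\]
For fixed $j$, the components of $\{W_j=0\}$, $\{W_j\ge0\}$ and $\{W_j\le0\}$ are parallel hyperplanes, the closed slabs between them, and two half-spaces. Their inclusion relations form a path graph. A coherent equivalence induces an automorphism of this path which fixes the end $\{X_j\le\frac12\}$, so it fixes every component.

By coherence, the induced bijection between the finite sets $\Gamma\cap\{R_i<0\}$ at the two parameters keeps each point in its slab or half-space, for every $j$. Hence it preserves the clusters. So the readings are invariants of coherent equivalence, and the same count applies. \qed

\subsection{Proof of Theorem~\ref{the:single}}

Let $\Gamma=\{0,\dots,g-1\}^m$ and $\lambda=\sum_jg^{j-1}X_j$, so that $\lambda$ maps $\Gamma$ bijectively to $\{0,\dots,g^m-1\}$. Since $(1+s/m)^m\ge s$ and $\delta\le d$, we have $g^m\ge c^m\delta s$. Put $K=\lfloor g^m/2n\rfloor$ and $\ell=\lfloor s/4n\rfloor$. If $K=0$, then (\ref{eq:grid}) gives $\delta d^mL\le C^mg^{2m}\le C^mn^2$, and there is nothing to prove. So assume $K\ge1$.

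Each of the disjoint open slabs
\[
U_k=\{(k-1)K-\tfrac12<\lambda<kK-\tfrac12\},\qquad 1\le k\le2n,
\]
contains $K$ points of $\Gamma$. For $M$ large and $1\le k\le\ell$ put $\theta_k(Y)=M\prod_{l=0}^{\delta-1}(Y-k-l\ell)$. Each of the integers $1,\dots,\ell\delta$ is a simple zero of exactly one $\theta_k$.

Define $S_y$ by removing from $\bigcup U_k$, for each $1\le j\le n$,
\begin{enumerate}
\item the points of $\Gamma\cap U_j$ at which $\prod_{k=1}^{\ell}(\lambda-\theta_k(y_j))<0$, and
\item the points of $\Gamma\cap U_{n+j}$ at which $\lambda<(n+j-1)K+y_j-\frac12$.
\end{enumerate}
The first condition depends only on the signs of the factors. So $S$ is defined by at most $s/4+(2n+1)+n\ell+n\le s$ polynomials of the required degrees.

Let $T=\min\{K,\ell\delta\}$. As $y_j$ crosses a small neighbourhood of an integer $l\in[1,T]$, exactly $l$ points are removed from $U_{n+j}$, while the number removed from $U_j$ takes every value from $1$ to $K$. So the vector of the $2n$ numbers of removed points takes at least $(KT)^n$ values.

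As $m\ge2$, these numbers are the $(m-1)$-st Betti numbers of the connected components of $S_y$. The homotopy type of $S_y$ therefore determines the vector up to order, and there are at least $(KT)^n/(2n)!\ge(KT/4n^2)^n$ homotopy types. Finally $K\ge g^m/4n$ and $T\ge c^m\delta s/n$, so $KT\ge c^m\delta d^mL/n^2$ by (\ref{eq:grid}). \qed

\end{document}
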